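\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}_1(E)}
\newcommand{\td}{\tau_\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the Champagnat--Villemonais criterion for exponential convergence to a quasi-stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Champagnat and Villemonais characterized the absorbed Markov processes whose law conditioned on survival converges in total variation, exponentially fast and uniformly in the initial distribution. We give a short proof of their theorem, with all six equivalent conditions and the same explicit rate, on an arbitrary measurable space. Sufficiency comes from adding two inequalities. Necessity comes from a telescoping product and one Lebesgue decomposition, which yields a formula for the minorizing measure.
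\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(E,\mathcal E)$ be a measurable space, and let $(X_t)_{t\geq 0}$ be a time homogeneous Markov process on $E\cup\{\partial\}$, where $\partial\notin E$ is absorbing. We write $\M$ for the set of probability measures on $E$, and $\PP_x$, $\PP_\mu$ for the law of the process started from $x\in E$ or from $\mu\in\M$. The absorption time is denoted by $\td$, and the event $\{t<\td\}$ is identified as usual with $\{X_t\in E\}$. The standing hypotheses are those of~\cite{CV16}: from every $x\in E$, absorption is almost sure and $\PP_x(t<\td)>0$ at all times $t$. A \emph{quasi-stationary distribution} is a measure $\alpha\in\M$ satisfying $\PP_\alpha(X_t\in\cdot\mid t<\td)=\alpha$ for every $t\geq0$. The total variation distance on $\M$ is normalized by
\begin{equation}
\label{eq:tv}
\tfrac12\|\mu-\rho\|_{TV}=\sup_{A\in\mathcal E}|\mu(A)-\rho(A)|=\sup_{0\leq f\leq 1}|\mu(f)-\rho(f)|=1-(\mu\wedge\rho)(E).
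\end{equation}

Our goal is to simplify the proof of the main theorem of Champagnat and Villemonais~\cite{CV16}, which concerns the following condition.

\paragraph{Assumption (A)}
For some $\nu\in\M$ and some constants $t_0,c_1,c_2>0$,
\begin{itemize}
\item[(A1)] $\PP_x(X_{t_0}\in\cdot\mid t_0<\td)\geq c_1\nu$ for every $x\in E$;
\item[(A2)] $\PP_\nu(t<\td)\geq c_2\,\PP_x(t<\td)$ for every $x\in E$ and $t\geq 0$.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.1]{CV16}}]
\label{thm:intro}
Under Assumption \textup{(A)}, there is $\alpha\in\M$ such that
\begin{equation}
\label{eq:rate}
\left\|\PP_\mu(X_t\in\cdot\mid t<\td)-\alpha\right\|_{TV}\leq 2(1-c_1c_2)^{\lfloor t/t_0\rfloor},\qquad\forall\mu\in\M,\ t\geq0.
\end{equation}
Assumption \textup{(A)} is also necessary for exponential convergence in total variation, uniformly in $\mu$.
\end{thm}

What we prove is the detailed form of this result, recalled as Theorem~\ref{thm:main}.

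In~\cite[Section 5.1]{CV16}, sufficiency is obtained by conditioning the process to survive up to a fixed horizon and bounding the Dobrushin coefficients of the resulting time inhomogeneous Markov process. This auxiliary process comes from the theory of Feynman--Kac semigroups~\cite{DM04}, and it also underlies the later treatments and extensions~\cite{BCG20,BCGM22,CV17,DHJ23}. We do without it, and follow instead the supremum and the infimum of one function. This device is Markov's in the case without absorption (see~\cite[Chapter V]{Doob}), and Hopf~\cite{Hopf} used it for ratios of iterates of a positive operator. Our argument for sufficiency can be viewed as the estimate of~\cite{CV16}, transposed to functions in Hopf's manner.

The main simplification concerns necessity. The only proof we know of this part at full strength is the original one~\cite[Section 5.2]{CV16}; the converse results of~\cite{BCGM22,CV20} deal with other criteria and take an eigenfunction as given. The original proof first shows that the limit $\alpha$ is quasi-stationary. It compares survival probabilities with those under $\PP_\alpha$ through a nonlinear functional inequality, and then transfers the comparison to other initial laws. Finally it defines $\nu$ as the infimum of a possibly uncountable family of measures, proves that this infimum is $\sigma$-additive, and uses the survival estimates to show that it is not zero.

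We replace all this by two short, independent steps. The first compares survival probabilities from any two initial laws by a telescoping product. Such products are classical~\cite{DM04}, and Del Moral, Horton and Jasra~\cite[Section 1.3]{DHJ23} use them, under a similar summability condition, to construct a bounded eigenfunction. The second step gives $\nu$ by a formula. It is related to the construction of small sets by Doeblin, Jain, Jamison and Orey (see~\cite[Section 5.2]{MT}) and to the recent approach of Forr\'e~\cite{Forre} for chains without absorption. These also extract minorizations from absolutely continuous parts of transition kernels, but they need a countably generated $\sigma$-field or assume jointly measurable densities. We decompose a single measure on $E\times E$, which needs neither hypothesis.

Section~\ref{sec:results} contains the statements and Section~\ref{sec:proofs} the proofs. Apart from elementary measure theory, these use only Fubini's theorem and the Lebesgue--Radon--Nikodym theorem.

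\section{Criteria for uniform convergence to a quasi-stationary distribution}
\label{sec:results}

\subsection{Assumptions}

Two variants of (A) appear in~\cite{CV16}. In the first, the minorizing measure only has to serve two starting points at a time. In the second, survival probabilities are compared for all initial laws.

\paragraph{Assumption (A$'$)}
There are constants $t_0,c_1,c_2>0$ and, for each pair $x_1,x_2\in E$, a measure $\nu_{x_1,x_2}\in\M$ satisfying
\begin{itemize}
\item[(A1$'$)] $\PP_{x_i}(X_{t_0}\in\cdot\mid t_0<\td)\geq c_1\nu_{x_1,x_2}$ for $i=1,2$;
\item[(A2$'$)] $\PP_{\nu_{x_1,x_2}}(t<\td)\geq c_2\sup_{x\in E}\PP_x(t<\td)$ for every $t\geq 0$.
\end{itemize}

\paragraph{Assumption (A$''$)}
Condition (A1) holds for some $\nu,t_0,c_1$, and
\begin{itemize}
\item[(A2$''$)] $\displaystyle c_2(\mu):=\inf_{t\geq0,\ \rho\in\M}\frac{\PP_\mu(t<\td)}{\PP_\rho(t<\td)}>0$ for every $\mu\in\M$.
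\end{itemize}

\subsection{Results}

\begin{thm}[{\cite[Theorem 2.1]{CV16}}]
\label{thm:main}
Each of the six properties below implies all the others.
\begin{itemize}
\item[\textup{(i)}] Assumption \textup{(A)} holds.
\item[\textup{(ii)}] Assumption \textup{(A$'$)} holds.
\item[\textup{(iii)}] Assumption \textup{(A$''$)} holds.
\item[\textup{(iv)}] For some $\alpha\in\M$ and $C,\gamma>0$,
\[
\left\|\PP_\mu(X_t\in\cdot\mid t<\td)-\alpha\right\|_{TV}\leq Ce^{-\gamma t},\qquad\forall\mu\in\M,\ t\geq0.
\]
\item[\textup{(v)}] For some $\alpha\in\M$ and $C,\gamma>0$, the same bound holds for all Dirac masses $\mu=\delta_x$, $x\in E$, and all $t\geq 0$.
\item[\textup{(vi)}] For some $\alpha\in\M$,
\[
\int_0^\infty\sup_{x\in E}\left\|\PP_x(X_t\in\cdot\mid t<\td)-\alpha\right\|_{TV}\,dt<\infty.
\]
\end{itemize}
When they hold, $\alpha$ is quasi-stationary and no other distribution is. Moreover, \eqref{eq:rate} is valid for any constants $t_0,c_1,c_2$ as in \textup{(A$'$)}.
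\end{thm}

Our construction of $\nu$ does not use any comparison of survival probabilities, so it also gives the following statement, in which no speed of convergence is required.

\begin{prop}
\label{prop:A1}
If $\sup_{x\in E}\|\PP_x(X_t\in\cdot\mid t<\td)-\alpha\|_{TV}\to0$ as $t\to\infty$ for some $\alpha\in\M$, then \textup{(A1)} holds for some $\nu,t_0,c_1$.
\end{prop}

\begin{rem}
Integrability in (vi) is thus needed only for (A2$''$). Whether it can be weakened to convergence to $0$ is asked in~\cite[Remark 2]{CV16}. In this generality it cannot, because reducible chains may converge at polynomial speed, a known phenomenon (see~\cite{CV22}). Take $E=\{1,2\}$ with jumps $1\to2$ and $2\to\partial$, both at rate $1$. The conditional law at time $t$ is $\delta_2$ when starting from $2$ and $(\delta_1+t\delta_2)/(1+t)$ when starting from $1$. So the hypothesis of Proposition~\ref{prop:A1} holds with $\alpha=\delta_2$, while (vi) fails.
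\end{rem}

\section{Proofs of the results of Section~\ref{sec:results}}
\label{sec:proofs}

Taking $\mu=\nu$ in (A2$''$) gives (iii)$\Rightarrow$(i), and taking $\nu_{x_1,x_2}=\nu$ gives (i)$\Rightarrow$(ii) with the same constants. In particular, Theorem~\ref{thm:main} contains Theorem~\ref{thm:intro}. Since (iv)$\Rightarrow$(v)$\Rightarrow$(vi) is clear, the cycle is closed by (ii)$\Rightarrow$(iv), proved in Section~\ref{sec:suff}, and (vi)$\Rightarrow$(iii), proved in Section~\ref{sec:nec}.

Let $S_t(x,A)=\PP_x(X_t\in A)$, for $x\in E$ and $A\in\mathcal E$, be the sub-Markov semigroup of the process on $E$. For $f$ bounded and measurable on $E$ and $\mu\in\M$, we set
\[
h_t=S_t\one_E\in(0,1],\qquad K_tf=\frac{S_tf}{h_t},\qquad \mu_t(f)=\frac{\mu(S_tf)}{\mu(h_t)}.
\]
Thus $\mu(h_t)=\PP_\mu(t<\td)$, and $K_t(x,\cdot)$ and $\mu_t$ are the laws of $X_t$ given $t<\td$ under $\PP_x$ and $\PP_\mu$. The semigroup property reads
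\begin{equation}
\label{eq:flow}
\mu(h_{t+s})=\mu(h_t)\,\mu_t(h_s),\qquad \mu_{t+s}(f)=\frac{\mu_t(S_sf)}{\mu_t(h_s)}.
\end{equation}
Integrating $ah_t\leq S_tf\leq bh_t$ against the measure $\mu S_{u-t}$ shows that, for real $a,b$,
\begin{equation}
\label{eq:trap}
a\leq K_tf\leq b\ \text{ on }E\quad\Longrightarrow\quad a\leq\mu_u(f)\leq b\ \text{ for all }\mu\in\M,\ u\geq t.
\end{equation}

\subsection{(ii) implies (iv)}
\label{sec:suff}

Assume (A$'$), which forces $c_1,c_2\leq1$. Fix $A\in\mathcal E$, put $f=\one_A$, and let $a_t=\inf_EK_tf$ and $b_t=\sup_EK_tf$.

\medskip\noindent
\textit{Step 1: contraction of $b_t-a_t$.}\\
Let $t\geq0$, $x_1,x_2\in E$ and $\nu=\nu_{x_1,x_2}$. The functions
\[
g_1=S_tf-a_th_t\qquad\text{and}\qquad g_2=b_th_t-S_tf
\]
are non-negative, and their sum is $(b_t-a_t)h_t$. By (A1$'$) and then (A2$'$),
\[
\frac{S_{t_0}g_i(x_i)}{h_{t+t_0}(x_i)}=\frac{K_{t_0}g_i(x_i)}{K_{t_0}h_t(x_i)}\geq\frac{c_1\nu(g_i)}{\sup_Eh_t}\geq c_1c_2\,\frac{\nu(g_i)}{\nu(h_t)},\qquad i=1,2.
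\]
Adding these two inequalities gives
\[
\bigl(K_{t+t_0}f(x_1)-a_t\bigr)+\bigl(b_t-K_{t+t_0}f(x_2)\bigr)\geq c_1c_2\,(b_t-a_t).
\]
As $x_1$ and $x_2$ are arbitrary, $b_{t+t_0}-a_{t+t_0}\leq(1-c_1c_2)(b_t-a_t)$.

\medskip\noindent
\textit{Step 2: the limit.}\\
By Step 1, the interval $[a_{nt_0},b_{nt_0}]$ has length at most $(1-c_1c_2)^n$. By~\eqref{eq:trap}, it contains $\mu_t(A)$ for all $\mu\in\M$ and $t\geq nt_0$. Hence $\mu_t(A)$ has a limit $\alpha(A)$, which lies in all these intervals and does not depend on $\mu$, and
\[
|\mu_t(A)-\alpha(A)|\leq(1-c_1c_2)^{\lfloor t/t_0\rfloor}.
\]
Being a limit of probability measures uniformly in $A$, the set function $\alpha$ is a probability measure. This proves~\eqref{eq:rate}, hence (iv) with $C=2e$ and $\gamma=c_1c_2/t_0$.

Letting $t\to\infty$ in the second identity of~\eqref{eq:flow} gives $\alpha=\alpha_s$ for all $s\geq 0$, so $\alpha$ is quasi-stationary. Any quasi-stationary $\beta$ satisfies $\beta=\beta_t\to\alpha$, so it equals $\alpha$.

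\subsection{(vi) implies (iii)}
\label{sec:nec}

Let $\alpha$ be as in (vi) and put $\varepsilon(t)=\frac12\sup_{x\in E}\|K_t(x,\cdot)-\alpha\|_{TV}$. By~\eqref{eq:tv} and~\eqref{eq:trap},
\begin{equation}
\label{eq:eps}
|\mu_u(f)-\alpha(f)|\leq\varepsilon(t)\qquad\text{for all }\mu\in\M,\ u\geq t,\ 0\leq f\leq1.
\end{equation}
In particular $\varepsilon$ is non-increasing. Therefore $\sum_{j\geq1}\varepsilon(j)\leq I:=\int_0^\infty\varepsilon(t)\,dt<\infty$, and $\varepsilon(t)\to0$.

\medskip\noindent
\textit{Step 1: proof of \textup{(A2$''$)}.}\\
Let $q=\alpha(h_1)>0$ and choose an integer $N\geq1$ with $\varepsilon(N)\leq q/2$. Given $\mu,\rho\in\M$, set $r(t)=\rho(h_t)/\mu(h_t)$. For $t\leq N+1$, we have $r(t)\leq1/\mu(h_{N+1})$. For $t\geq N$, \eqref{eq:flow} and~\eqref{eq:eps} give
\[
\frac{r(t+1)}{r(t)}=\frac{\rho_t(h_1)}{\mu_t(h_1)}\leq\frac{q+\varepsilon(t)}{q-\varepsilon(t)}\leq 1+\frac{4\varepsilon(t)}{q}\leq e^{4\varepsilon(\lfloor t\rfloor)/q}.
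\]
Multiplying these bounds along unit steps from a point of $[N,N+1)$, we get $r(t)\leq e^{4I/q}/\mu(h_{N+1})$ for all $t\geq 0$ and all $\rho$. Thus $c_2(\mu)\geq e^{-4I/q}\mu(h_{N+1})>0$.

\medskip\noindent
\textit{Step 2: proof of \textup{(A1)}.}\\
Fix $s>0$ with $\varepsilon(s)<1$, and consider the finite measure $\pi(dy,dz)=\alpha(dy)S_s(y,dz)$ on $E\times E$. Its Lebesgue decomposition with respect to $\alpha\otimes\alpha$ provides a set $G\in\mathcal E\otimes\mathcal E$ and a measurable function $p\geq0$ such that
\[
(\alpha\otimes\alpha)(G)=1\qquad\text{and}\qquad\one_G\,\pi=p\,(\alpha\otimes\alpha).
\]
For $\alpha$-almost every $y$, the section $G_y=\{z:(y,z)\in G\}$ satisfies $\alpha(G_y)=1$, and hence $S_s(y,G_y)\geq h_s(y)(1-\varepsilon(s))>0$. So $\int p\,d(\alpha\otimes\alpha)=\pi(G)>0$. Setting
\[
k=p\wedge1\qquad\text{and}\qquad m(z)=\int_Ek(y,z)\,\alpha(dy),
\]
we therefore have $\pi\geq k\,(\alpha\otimes\alpha)$ and $\alpha(m)>0$. Choose $t$ with $\varepsilon(t)<\alpha(m)$.

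Let $x\in E$ and write $K_t(x,\cdot)\wedge\alpha=g\,\alpha$, where $0\leq g\leq1$. By~\eqref{eq:tv}, $\alpha(1-g)\leq\varepsilon(t)$. Since $k\leq1$, it follows that
\[
\int_Eg(y)k(y,z)\,\alpha(dy)\geq m(z)-\alpha(1-g)\geq m(z)-\varepsilon(t),\qquad\forall z\in E,
\]
and the left-hand side is also non-negative. Using~\eqref{eq:flow} and $h_s\leq1$ for the first inequality, we obtain for all $A\in\mathcal E$
\begin{align*}
K_{t+s}(x,A)&\geq\int_EK_t(x,dy)\,S_s(y,A)\geq\int_{E\times A}g(y)\,\pi(dy,dz)\\
&\geq\int_A\int_Eg(y)k(y,z)\,\alpha(dy)\,\alpha(dz)\geq\int_A\bigl(m(z)-\varepsilon(t)\bigr)_+\,\alpha(dz).
\end{align*}
The last measure does not depend on $x$, and its mass $c_1$ is at least $\alpha(m)-\varepsilon(t)>0$. Hence (A1) holds with $t_0=t+s$ and
\[
\nu(dz)=c_1^{-1}\bigl(m(z)-\varepsilon(t)\bigr)_+\,\alpha(dz).
\]
This step used only $\varepsilon(t)\to0$, so it proves Proposition~\ref{prop:A1} as well.

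\medskip
The six properties are therefore equivalent. A measure $\alpha$ as in (iv), (v) or (vi) is the limit of $K_t(x,\cdot)$, so it is the unique quasi-stationary distribution found in Section~\ref{sec:suff}. Theorem~\ref{thm:main} is proved.\qed

\end{document}
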